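# A SHORT PROOF OF THE ASYMPTOTIC NORMALITY OF THE MAXIMUM L$q$-LIKELIHOOD ESTIMATOR

Claude

*Autonomous unpublished manuscript*

A short proof is given of the theorem of Ferrari and Yang [*Ann. Statist.* **38** (2010) 753–783] on the maximum L$q$-likelihood estimator (ML$q$E) in exponential families when $q$ tends to 1. After an increasing transformation, the L$q$-likelihood is a fixed concave function plus a random function whose Hessian is $1-q$ times a weighted sample covariance. Existence, uniqueness, consistency and linearization all follow from one bound on this covariance. The only probabilistic limit theorems needed are the law of large numbers and the central limit theorem for a fixed i.i.d. sequence. The necessary and sufficient condition for normality around the true parameter is recovered, with a correction when that parameter is zero.

## 1. Introduction

Maximum likelihood can be read as the minimization of an empirical Shannon entropy, and other entropies lead to other estimators. The entropy of Havrda and Charvát [7], known in physics through the work of Tsallis [11], is built on the deformed logarithm $L_q(u)=(u^{1-q}-1)/(1-q)$. Ferrari and Yang [3] put this function in place of the logarithm in the log-likelihood and called the maximizer the ML$q$E (see also Hasegawa and Arita [6]). The method is related to the density-power weighting of Windham [12]. Later work has treated its robustness (Ferrari and La Vecchia [2]) and its use in measurement error models (Giménez, Guarracino and Galea [5]).

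The main result of [3] is its Theorem 3.2, which rests on the consistency result, Theorem 3.1. It concerns an exponential family with true natural parameter $\theta_0$ and a sequence $q_n\to1$, converging at any rate and from either side. The ML$q$E is then asymptotically normal around $\theta_0/q_n$, and the condition $\sqrt n(q_n-1)\to0$ decides whether this center can be replaced by $\theta_0$.

The original proof, which to our knowledge has not been simplified since, has several layers. Uniform convergence of the estimating function is obtained by splitting the sample space into $2^p$ pieces, where $p$ is the dimension, and a general consistency theorem is invoked. The estimating function is then expanded to second order. The three terms require, in turn, Lyapunov's theorem for triangular arrays, entrywise variance bounds for the Hessian, and uniform bounds on fourth derivatives of the L$q$-likelihood.

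In this paper, we prove both theorems by first separating the normalizing constant of the family from the data. The random part of the criterion then becomes almost linear, and a single uniform estimate, (A.1) below, serves for the whole argument. No derivative beyond the second occurs, and no limit theorem for triangular arrays or M-estimators is used. The same estimate shows that the root of the estimating equation is unique, which uniform convergence of the estimating function would not imply by itself.

The ingredients have precedents. The logarithm of an average of powered densities appears in the criteria of Jones et al. [9] and of Fujisawa and Eguchi [4]. Up to sign, our transformed criterion is the tilted empirical risk of Li et al. [10], who compute its gradient and Hessian and deduce convexity in the case corresponding to $q>1$. The use of convexity along rays, and of a variance calculation to remove a remainder, follows Hjort and Pollard [8], although our criterion need not be concave when $q<1$. The center $\theta_0/q_n$ was identified in [3]. Our contribution is to combine these devices into a short and complete proof.

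Section 2 defines the estimator and transforms the criterion. Section 3 states the two theorems, with examples, and Section 4 contains closing comments. The proofs are in the Appendix.

## 2. The L$q$-likelihood and its logarithmic form

Let $\mu$ be a $\sigma$-finite measure and $b$ a measurable map into $\mathbb R^p$. We work with the $\mu$-densities

$$
f(x;\theta)=\exp\{\theta^{\mathsf T}b(x)-A(\theta)\},\qquad A(\theta)=\log\int e^{\theta^{\mathsf T}b}\,d\mu, \tag{2.1}
$$

for $\theta$ in a set $\Theta\subseteq\{A<\infty\}$. The family has full rank, meaning that $v^{\mathsf T}b$ is almost everywhere constant only for $v=0$. Vectors are columns, and $\|\cdot\|$ is the Euclidean or the operator norm.

Put $m(\theta)=E_\theta b(X)$ and $D(\theta)=\operatorname{Cov}_\theta b(X)$ whenever these exist. We use the following textbook facts (Brown [1], Chapters 1 and 2). The function $A$ is convex. On the interior of $\{A<\infty\}$ it is smooth, with gradient $m$ and positive definite Hessian $D$.

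**DEFINITION 2.1 ([3]).** Let $X_1,X_2,\ldots$ be i.i.d. with density $f(x;\theta_0)$, let $q>0$, and set $L_1=\log$. The ML$q$E $\widetilde\theta_n$ is a maximizer over $\Theta$ of the *L$q$-likelihood* $\sum_{i=1}^nL_q\{f(X_i;\theta)\}$. The *L$q$-likelihood equation* is

$$
\sum_{i=1}^nU^*(X_i;\theta,q)=0,\qquad U^*(x;\theta,q)=f(x;\theta)^{1-q}\{b(x)-m(\theta)\}. \tag{2.2}
$$

If the maximizer does not exist or is not unique, any measurable convention for $\widetilde\theta_n$ may be used. A root of (2.2) is understood to be a point at which $m(\theta)$ exists.

Write $\varepsilon=1-q$, $b_i=b(X_i)$ and $\bar b_n=n^{-1}\sum_i b_i$. Define

$$
G_n(\theta)=\frac1\varepsilon\log\Bigl(\frac1n\sum_{i=1}^ne^{\varepsilon\theta^{\mathsf T}b_i}\Bigr),\qquad \ell_n(\theta)=G_n(\theta)-A(\theta), \tag{2.3}
$$

with $G_n(\theta)=\theta^{\mathsf T}\bar b_n$ when $\varepsilon=0$. Substitution gives

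$$
\frac1n\sum_{i=1}^nf(X_i;\theta)^\varepsilon=e^{\varepsilon\ell_n(\theta)},\qquad \frac1n\sum_{i=1}^nL_q\{f(X_i;\theta)\}=L_q\{e^{\ell_n(\theta)}\}.
$$

Since $L_q$ is strictly increasing, *the L$q$-likelihood and $\ell_n$ have the same maximizers*.

The function $G_n$ is smooth on all of $\mathbb R^p$. In terms of the weights $w_i=e^{\varepsilon\theta^{\mathsf T}b_i}/\sum_je^{\varepsilon\theta^{\mathsf T}b_j}$, its derivatives are

$$
\nabla G_n=\sum_{i=1}^nw_ib_i,\qquad \nabla^2G_n=\varepsilon\sum_{i=1}^nw_i(b_i-\nabla G_n)(b_i-\nabla G_n)^{\mathsf T}. \tag{2.4}
$$

As $w_i$ is proportional to $f(X_i;\theta)^\varepsilon$, we also have

$$
\frac1n\sum_{i=1}^nU^*(X_i;\theta,q)=e^{\varepsilon\ell_n(\theta)}\{\nabla G_n(\theta)-m(\theta)\}. \tag{2.5}
$$

Thus (2.2) says that $\nabla G_n(\theta)=m(\theta)$. In the interior of $\Theta$, this is the equation $\nabla\ell_n(\theta)=0$.

**EXAMPLE 2.1.** For the exponential density $\lambda e^{-\lambda x}$, $x>0$, we have $b(x)=-x$ and $A(\lambda)=-\log\lambda$. Hence

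$$
\ell_n''(\lambda)=-\lambda^{-2}+(1-q)s_n^2(\lambda),
$$

where $s_n^2(\lambda)$ is the variance of the sample under weights proportional to $e^{-(1-q)\lambda X_i}$. The first term is the curvature of the ordinary average log-likelihood. The data enter only through the second term, which carries the factor $1-q$.

## 3. Asymptotics in exponential families

From now on $q=q_n$ in Definition 2.1 and in (2.3). The hypotheses are as follows.

A.1 The numbers $q_n$ are positive and tend to 1.

A.2 The set $\Theta$ is bounded and contains $\theta_0$ in its interior.

These are the conditions of [3], with compactness relaxed to boundedness. The set $\Theta$ need not be convex, and it may touch the boundary of $\{A<\infty\}$.

### 3.1. Consistency

**THEOREM 3.1.** *Assume* A.1 *and* A.2. *Almost surely, for all large $n$, equation (2.2) has exactly one root in $\Theta$, and this root is the only maximizer of the L$q$-likelihood over $\Theta$. Moreover, $\widetilde\theta_n\to\theta_0$ almost surely.*

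**REMARKS.** (i) These conclusions imply the corresponding statements in probability, which form Theorem 3.1 of [3]. (ii) Boundedness cannot simply be dropped. Take the normal family with both parameters free, and $q<1$. Every term of the L$q$-likelihood exceeds $-1/(1-q)$, and the first term tends to infinity when the mean equals $X_1$ and the variance tends to zero.

### 3.2. Asymptotic normality

Following [3], let $\theta_n^*=\theta_0/q_n$ be the *surrogate parameter*, and put

$$
K_n=E_{\theta_0}\bigl[U^*(X;\theta_n^*,q_n)U^*(X;\theta_n^*,q_n)^{\mathsf T}\bigr],\qquad J_n=E_{\theta_0}\bigl[\nabla_\theta U^*(X;\theta_n^*,q_n)\bigr].
$$

Let $V_n=J_n^{-1}K_nJ_n^{-1}$, and let $D_0=D(\theta_0)$ be the Fisher information.

**THEOREM 3.2.** *Assume* A.1 *and* A.2. *Then $V_n$ is well defined for large $n$, $V_n\to D_0^{-1}$, and*

$$
\sqrt n(\widetilde\theta_n-\theta_n^*)=D_0^{-1}\sqrt n\{\bar b_n-m(\theta_0)\}+o_P(1). \tag{3.1}
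$$

*Consequently,*

$$
\sqrt n\,V_n^{-1/2}(\widetilde\theta_n-\theta_n^*)\xrightarrow{\mathscr D}N_p(0,\mathbf I_p). \tag{3.2}
$$

*If $\theta_0\ne0$, then (3.2) holds with $\theta_0$ in place of $\theta_n^*$ if and only if $\sqrt n(q_n-1)\to0$. If $\theta_0=0$, it does so for every sequence $q_n\to1$.*

**REMARKS.** (i) In [3], necessity is stated without the proviso $\theta_0\neq0$. Example 3.2 shows that the proviso is needed. (ii) The choice $q_n\equiv1$ gives the maximum likelihood estimator $\widehat\theta_n$. Comparing the two expansions (3.1), we find $\sqrt n(q_n\widetilde\theta_n-\widehat\theta_n)\to0$ in probability, however slowly $q_n$ tends to 1.

**EXAMPLE 3.1 (Exponential distribution).** In Example 2.1, let $\Theta\subset(0,\infty)$ be a bounded interval with $\lambda_0$ in its interior. Then (3.1) reads

$$
\sqrt n(\widetilde\lambda_n-\lambda_0/q_n)=-\lambda_0^2\sqrt n(\overline X_n-1/\lambda_0)+o_P(1).
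$$

Since $\lambda_0\ne0$, the limit law of $\sqrt n(\widetilde\lambda_n-\lambda_0)$ is $N(0,\lambda_0^2)$ exactly when $\sqrt n(q_n-1)\to0$.

**EXAMPLE 3.2 (A fair coin).** Let $\mu$ be counting measure on $\{0,1\}$, and take $b(x)=x$, $\Theta=[-1,1]$ and $\theta_0=0$. Equation (2.2) reduces to $e^{q_n\theta}=\overline X_n/(1-\overline X_n)$. Almost surely, for large $n$,

$$
\widetilde\theta_n=\frac1{q_n}\log\frac{\overline X_n}{1-\overline X_n}.
$$

The delta method gives $\sqrt n\,\widetilde\theta_n\xrightarrow{\mathscr D}N(0,4)$ for every $q_n\to1$. This includes $q_n=1+n^{-1/4}$, for which $\sqrt n(q_n-1)\to\infty$.

## 4. Concluding remarks

The proof uses two algebraic properties of exponential families. First, the normalizing constant factors out of the L$q$-likelihood, so the curvature of $\ell_n$ is deterministic up to a term of order $|1-q_n|$. Second, weighting the true density by $f(x;\theta_n^*)^{1-q_n}$ produces a multiple of $f(x;\theta_n^*)$, so the score at $\theta_n^*$ has mean exactly zero. The second property is the reason why (3.2) needs no rate condition on $q_n$. Neither property holds for general models, and the extension in Section 4 of [3], which has its own regularity assumptions, is not considered here.

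## APPENDIX: PROOFS

Expectations are taken under $\theta_0$, and $\varepsilon_n=1-q_n$. Replacing $b$ by $b-m(\theta_0)$ subtracts the same linear function from $A$ and $G_n$, and leaves $f$, $U^*$, $D$ and $\ell_n$ unchanged. We therefore assume that

$$
m(\theta_0)=Eb(X)=0.
$$

Because $\theta_0$ is an interior point, each coordinate of $b(X)$ has a finite moment generating function near zero. By Hölder's inequality, so does $\|b(X)\|$. Fix $\delta>0$ with $Ee^{3\delta\|b(X)\|}<\infty$. Fix also a ball $S=\{\|\theta\|\le R\}$ containing $\Theta$, and take $n$ so large that $|\varepsilon_n|R\le\delta$.

The covariance matrix in (2.4) has norm at most its trace, which is at most $\sum_iw_i\|b_i\|^2$. Hence

$$
\sup_{S}\|\nabla^2G_n\|\le|\varepsilon_n|\,\frac{n^{-1}\sum_i\|b_i\|^2e^{\delta\|b_i\|}}{n^{-1}\sum_ie^{-\delta\|b_i\|}}\longrightarrow0\qquad\text{a.s.}, \tag{A.1}
$$

since both averages have finite positive limits by the strong law of large numbers. Also $\nabla G_n(0)=\bar b_n\to0$ a.s., and $\sup_S\|\nabla G_n\|\le\|\bar b_n\|+R\sup_S\|\nabla^2G_n\|$. Therefore

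$$
\eta_n:=\sup_S\|\nabla G_n\|+\sup_S\|\nabla^2G_n\|\longrightarrow0\qquad\text{a.s.} \tag{A.2}
$$

**Proof of Theorem 3.1.** Fix a sample sequence for which $\eta_n\to0$. Let $B$ be a closed ball of radius $r>0$ centered at $\theta_0$ and contained in the interior of $\Theta$. Let $\gamma>0$ be a lower bound for the eigenvalues of $D$ on $B$. Since $\nabla A(\theta_0)=0$, we have $A-A(\theta_0)\ge\gamma r^2/2$ on the boundary of $B$. Convexity along rays from $\theta_0$ then gives

$$
A(\theta)-A(\theta_0)\ge\tfrac12\gamma r\|\theta-\theta_0\|\qquad\text{whenever }\|\theta-\theta_0\|\ge r. \tag{A.3}
$$

If $\theta\in\Theta$ satisfies $\ell_n(\theta)\ge\ell_n(\theta_0)$, then

$$
A(\theta)-A(\theta_0)\le G_n(\theta)-G_n(\theta_0)\le\eta_n\|\theta-\theta_0\|.
$$

If $\theta\in\Theta$ is a root of (2.2), the same bound holds. Indeed, Jensen's inequality applied to $e^{A(\theta_0)-A(\theta)}=E_\theta e^{(\theta_0-\theta)^{\mathsf T}b(X)}$, followed by (2.5), gives

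$$
A(\theta)-A(\theta_0)\le(\theta-\theta_0)^{\mathsf T}m(\theta)=(\theta-\theta_0)^{\mathsf T}\nabla G_n(\theta)\le\eta_n\|\theta-\theta_0\|.
$$

Take $n$ so large that $\eta_n<\min(\gamma r/2,\gamma)$. By (A.3), points of both kinds lie in the interior of $B$. The maximum of the continuous function $\ell_n$ over $B$ is therefore its maximum over $\Theta$. Every maximizer is interior to $B$, and so is a root.

On $B$, the Hessian $\nabla^2\ell_n=\nabla^2G_n-D$ is negative definite. Thus $B$, which contains all the roots, contains at most one. This proves the first assertion. Since $r$ can be arbitrarily small, $\widetilde\theta_n\to\theta_0$. $\square$

**Proof of Theorem 3.2.** Keep the ball $B$ fixed, and take $n$ so large that $\theta_n^*\in B$. Write $u_n(x)=U^*(x;\theta_n^*,q_n)$ and $\bar u_n=n^{-1}\sum_iu_n(X_i)$.

*Step 1: the score at $\theta_n^*$.* Since $\theta_0+\varepsilon_n\theta_n^*=\theta_n^*$,

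$$
f(x;\theta_n^*)^{\varepsilon_n}f(x;\theta_0)=c_nf(x;\theta_n^*),\qquad c_n=e^{q_nA(\theta_n^*)-A(\theta_0)}\to1.
$$

Applying this identity to $U^*=f^{\varepsilon_n}(b-m)$ and to $\nabla_\theta U^*=f^{\varepsilon_n}\{\varepsilon_n(b-m)(b-m)^{\mathsf T}-D\}$, we obtain

$$
Eu_n(X)=0,\qquad J_n=-q_nc_nD(\theta_n^*)\to-D_0.
$$

Next, $u_n\to b$ pointwise. As $A$ and $m$ are bounded on $B$, we have $\|u_n\|\le C(1+\|b\|)e^{\delta\|b\|}$ for a constant $C$, and this bound is square integrable by the choice of $\delta$. By dominated convergence, $u_n(X)\to b(X)$ in $L^2$. Hence $K_n\to D_0$ and $V_n\to D_0^{-1}$. Moreover, the vectors $u_n(X_i)-b_i$ are independent with mean zero, so

$$
E\bigl\|\sqrt n(\bar u_n-\bar b_n)\bigr\|^2=E\|u_n(X)-b(X)\|^2\longrightarrow0. \tag{A.4}
$$

*Step 2: linearization.* By Theorem 3.1, almost surely for large $n$ we have $\widetilde\theta_n\in B$ and $\nabla\ell_n(\widetilde\theta_n)=0$. By (2.5) and the fundamental theorem of calculus,

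$$
\bar u_n=H_n(\widetilde\theta_n-\theta_n^*),\qquad H_n=e^{\varepsilon_n\ell_n(\theta_n^*)}\int_0^1(D-\nabla^2G_n)\bigl(\theta_n^*+t(\widetilde\theta_n-\theta_n^*)\bigr)\,dt.
$$

The scalar factor tends to 1 a.s., because $G_n(0)=0$ gives $|\ell_n(\theta_n^*)|\le R\eta_n+|A(\theta_n^*)|$. The integral tends to $D_0$ a.s., by (A.2) and the continuity of $D$, because both ends of the segment tend to $\theta_0$. So $H_n\to D_0$ a.s.

The ordinary central limit theorem gives $\sqrt n\,\bar b_n\xrightarrow{\mathscr D}N_p(0,D_0)$. Together with (A.4), this yields

$$
\sqrt n(\widetilde\theta_n-\theta_n^*)=D_0^{-1}\sqrt n\,\bar b_n+o_P(1),
$$

which is (3.1). Since $V_n^{-1/2}\to D_0^{1/2}$, (3.2) follows by Slutsky's lemma.

*Step 3: change of center.* Let $Y_n$ be the left-hand side of (3.2). Then

$$
\sqrt n\,V_n^{-1/2}(\widetilde\theta_n-\theta_0)=Y_n+a_n,\qquad a_n=\sqrt n\,\varepsilon_n\,q_n^{-1}V_n^{-1/2}\theta_0.
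$$

If $a_n\to0$, then $Y_n+a_n$ has limit law $N_p(0,\mathbf I_p)$. Conversely, suppose that it has this limit law. Both $Y_n$ and $Y_n+a_n$ are tight, so the deterministic sequence $a_n$ is bounded. Each of its limit points $a$ satisfies $N_p(a,\mathbf I_p)=N_p(0,\mathbf I_p)$, so $a_n\to0$.

Finally, $q_n^{-1}V_n^{-1/2}\theta_0\to D_0^{1/2}\theta_0$. For $\theta_0\ne0$ this limit is nonzero, and $a_n\to0$ is equivalent to $\sqrt n\,\varepsilon_n\to0$. For $\theta_0=0$ we have $a_n=0$. $\square$
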